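\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{trichotomy}{Trichotomy Theorem}
\newtheorem*{generic}{Generic Trichotomy Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title[A short proof of the trichotomy theorem]
{A short proof of the trichotomy theorem for groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C60 (primary), 20F11, 20G99 (secondary)}

\begin{document}

\begin{abstract}
Borovik and Burdges proved that a simple $K^*$-group of finite Morley rank
and odd type, in which an eight-group centralizes a maximal 2-torus, is
algebraic or has a proper 2-generated core. Their argument treats Pr\"ufer
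rank at most two, the remaining case being a separate theorem of Burdges.
We replace that argument by a comparison of the ranks of three centralizers,
a count of conjugates, and a short induction. This avoids their analysis of
components, and also the theory of decent tori behind the later proofs.
\end{abstract}

\maketitle

Cherlin and Zilber conjectured that every infinite simple group of finite
Morley rank is an algebraic group over an algebraically closed field.
A counterexample of least rank is a $K^*$-group: its proper infinite
definable simple sections are algebraic. In \emph{odd type}, where the
connected component $S^\circ$ of a Sylow 2-subgroup $S$ is a nontrivial
divisible abelian group, one tries to show that $S$ must be small.

The Generic Trichotomy Theorem of Burdges \cite{Bu09} deals with Pr\"ufer
2-rank at least three. Borovik and Burdges \cite{BB08} extended it to normal
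2-rank at least three, which removed the tameness assumption from Borovik's
trichotomy \cite{Bo95}. We obtain their extension from a direct proof of
the following.

\begin{mainthm}
In a simple $K^*$-group $G$ of finite Morley rank and odd type, with Sylow
2-subgroup $S$, every 2-element which centralizes $S^\circ$ belongs to
$S^\circ$. Consequently the normal 2-rank of $G$ equals its Pr\"ufer 2-rank.
\end{mainthm}

So the configuration analyzed in \cite{BB08} does not arise, and the main
result of that paper follows.

\begin{trichotomy}[\cite{BB08}]
Let $S$ be a Sylow 2-subgroup of a simple $K^*$-group $G$ of finite Morley
rank and odd type. If the normal 2-rank of $G$ is at least three, or if some
eight-group in $G$ centralizes $S^\circ$, then
\begin{enumerate}
\item $\Gamma^0_{S,2}(G)\le\Gamma_{S,2}(G)<G$, or
\item $G$ is algebraic over an algebraically closed field of characteristic
 other than two.
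\end{enumerate}
\end{trichotomy}

As in \cite{BB08}, the case of Pr\"ufer rank at least three is quoted from
\cite{Bu09}. It plays no part in the proof of the Theorem.

The statement of the Theorem is known, and so is its bearing on the
trichotomy; a model theoretic proof by Burdges and Cherlin is already
announced in \cite{BB08}. Their torality theorem \cite[Theorem~3]{BC09}
gives the Theorem for all connected groups of odd type (see also
\cite{BoC08}). Its proof uses Cherlin's conjugacy and genericity theorem for
decent tori \cite{Ch05}, a description of the definable hull of a generic
element, a covering theorem for cosets, and the results of \cite{BBC07} on
degenerate type. A shorter route passes through the theorem of Alt\i nel and
Burdges that decent tori have connected centralizers in connected groups
\cite[Theorem~1]{AB08}. This again needs Cherlin's theorem, together with a
lemma on definable hulls of generic elements and a compactness argument.

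The contribution here is Lemma~\ref{generic}, which makes all of these tools
unnecessary. It says that $C^\circ_G(x)\le C_G(T)$ for almost all $x$ in the
centralizer of a 2-torus $T$. The idea of multiplying a generic element by a
torsion element and passing to powers comes from \cite[\S1]{BC09} and
\cite[\S2]{AB08}, where it is applied to definable hulls. We apply it to the
ranks of centralizers, which vary definably, and so obtain a definable
generic set at once. The lemma treats all cosets of $C^\circ_G(T)$ alike.
One count of conjugates therefore does the work both of Cherlin's theorem
and of the separate argument for the other cosets. The count itself is
standard; compare \cite{Ch05} and \cite[Lemma~4.1]{BBC07}. Beyond the basic
properties of rank, the proof of the Theorem uses only the textbook
Facts~\ref{sylow}, \ref{image} and~\ref{zilber}.

\section{Cores and tori}

We use the following properties of groups of finite Morley rank without
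comment \cite[Chapters 4 and 5]{BN94}. Rank is definable in families, and is
additive for definable surjections whose fibers have constant rank.
Definable subgroups satisfy the descending chain condition. In particular,
each subset $X$ has a definable hull $d(X)$, and the centralizer of $X$ is
the centralizer of a finite subset of $X$. A connected group does not
contain two disjoint definable subsets of full rank.

\subsection{Sylow 2-subgroups and 2-generated cores}

A \emph{2-torus} is a divisible abelian 2-group. It has no proper subgroup
of finite index. Hence it lies in the connected component of each definable
group containing it, and it centralizes each finite group that it normalizes.

\begin{fact}[{\cite{BP90}; see \cite[\S6.4 and Theorem 10.11]{BN94}}]
\label{sylow}
In a group of finite Morley rank, the Sylow 2-subgroups are conjugate, and
each 2-torus is isomorphic to $\mathbb Z(2^\infty)^r$ for some finite $r$.
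\end{fact}

For a Sylow 2-subgroup $S$ of $G$, the group $S^\circ=S\cap d(S)^\circ$ has
finite index in $S$. The group $G$ has \emph{odd type} if $S^\circ$ is a
nontrivial 2-torus. Writing $S^\circ\cong\mathbb Z(2^\infty)^r$, we then call
$r$ the \emph{Pr\"ufer 2-rank} $\pr(G)$. The \emph{normal 2-rank} $n(G)$ is
the largest rank of an elementary abelian normal subgroup of $S$.
\emph{Four-groups} and \emph{eight-groups} are elementary abelian groups of
order four and eight.

\begin{definition}
The \emph{2-generated core} $\Gamma_{S,2}(G)$ is the least definable subgroup
containing $N_G(U)$ for every four-group $U\le S$. The \emph{weak 2-generated
core} $\Gamma^0_{S,2}(G)$ is obtained by using only those $U$ which lie in an
eight-group of $S$.
\end{definition}

Clearly $\Gamma^0_{S,2}(G)\le\Gamma_{S,2}(G)$. We need nothing else about
these groups.

\begin{lemma}\label{maximal}
Let $G$ have finite Morley rank and odd type, let $S$ be a Sylow 2-subgroup,
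and put $T=S^\circ$. Then $T$ has finite index in every 2-subgroup
$P$ of $G$ containing it. In particular, $T$ is a maximal 2-torus.
\end{lemma}

\begin{proof}
By Fact~\ref{sylow}, $P\le S^g$ for some $g\in G$. Then $T\cap T^g$ has
finite index in $T$, so $T\le T^g$. These two groups have the same finite
number of elements of each order. Hence $T=T^g$, which has finite index
in $S^g$.
\end{proof}

\subsection{Generic centralizers}

We say that a property holds for \emph{almost all} elements of a definable
set if it holds outside a definable subset of smaller rank. Such properties
are closed under finite conjunction.

\begin{lemma}\label{generic}
Let $T$ be a 2-torus in a group $G$ of finite Morley rank, let $C=C_G(T)$,
and let $K$ be a coset of $C^\circ$ in $C$. Then $C^\circ_G(x)\le C$ for
almost all $x\in K$.
\end{lemma}

\begin{proof}
For each integer $k\ge1$, the function $x\mapsto\rk C_G(x^k)$ partitions $K$
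into finitely many definable sets, exactly one of which has full rank. So it
takes a single value $r_k$ for almost all $x\in K$. As $r_k\le\rk G$, we may
fix $m$ with $r_m$ as large as possible.

Let $t\in T$ have order $e$, and choose $s\in T$ with $s^m=t$. Since
$T\le C^\circ$, the map $x\mapsto xs$ is a definable permutation of $K$.
Moreover $(xs)^m=x^mt$. Thus, for almost all $x\in K$,
\[
 \rk C_G(x^m)=\rk C_G(x^mt)=r_m\ge r_{me}=\rk C_G(x^{me}).
\]
But $x^m$ and $x^mt$ both have $e$-th power $x^{me}$, so their centralizers
are contained in $C_G(x^{me})$. The three centralizers therefore have the
same connected component. This group commutes with $x^m$ and with $x^mt$,
hence with $t$, and it contains $C^\circ_G(x)$.

So for each $t\in T$ we have $C^\circ_G(x)\le C_G(t)$ for almost all
$x\in K$. Since $C$ is the intersection of finitely many of the groups
$C_G(t)$, the lemma follows.
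\end{proof}

\subsection{$K$-groups}

A \emph{$K$-group} is a group of finite Morley rank in which every infinite
definable simple section is algebraic over an algebraically closed field.
The next lemma is well known; for a similar induction, see \cite[\S1]{BC08}.

\begin{lemma}\label{Kgroup}
A connected $K$-group $H$ with finite Sylow 2-subgroups has no involutions.
\end{lemma}

Its proof uses two facts.

\begin{fact}[{\cite[Corollary 1.5.5]{Wa97}; \cite{PW00}}]\label{image}
If $L$ is a definable normal subgroup of a group $H$ of finite Morley rank,
then each Sylow 2-subgroup of $H$ maps onto a Sylow 2-subgroup of $H/L$.
\end{fact}

\begin{fact}[{Zilber; see \cite[\S5.4]{BN94}}]\label{zilber}
A nonabelian group of finite Morley rank with no nontrivial proper definable
normal subgroup is simple.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{Kgroup}]
We argue by induction on rank, and may assume $H\ne1$. Let $L$ be a proper
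definable connected normal subgroup of largest rank. By induction $L$ has no
involutions, so it is enough to show that $Q=H/L$ has none. The proper
definable normal subgroups of $Q$ are finite, and hence central because $Q$
is connected. By Fact~\ref{image}, both $Q$ and $Q/Z(Q)$ have finite Sylow
2-subgroups.

Suppose $Q$ is nonabelian. Then $Z(Q)$ is finite while the noncentral
conjugacy classes are infinite, so $Q/Z(Q)$ is infinite and nonabelian.
It is simple by Fact~\ref{zilber}, and hence algebraic. But then it has an
infinite 2-subgroup, inside a root group in characteristic two and inside a
maximal torus otherwise. This is a contradiction.

So $Q$ is abelian. Squaring has finite kernel, and is therefore surjective.
By taking repeated square roots of an involution we would obtain 2-elements
of unbounded order, which is impossible.
\end{proof}

\section{Proof of the Trichotomy Theorem}

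The following notation is in force throughout this section.

\begin{hypothesis}
$G$ is a simple $K^*$-group of finite Morley rank and odd type, $S$ is a
Sylow 2-subgroup of $G$, and
\[ T=S^\circ,\qquad C=C_G(T),\qquad N=N_G(T). \]
\end{hypothesis}

Being infinite and simple, $G$ is connected and centerless. As $T\ne1$, the
definable subgroup $C$ is proper, and so it is a $K$-group.

\subsection{The centralizer of $S^\circ$}

For large $k$, the group $C$ is the centralizer of the finite group
$\{t\in T: t^{2^k}=1\}$. So $N$ acts on this finite group with kernel $C$.
Hence $N/C$ is finite, $N$ is definable, and $\rk N=\rk C$.

We first prove the case of \cite[Theorem~1]{AB08} that we need.

\begin{lemma}\label{connected}
$C$ is connected.
\end{lemma}

\begin{proof}
Let $X=\{x\in C: C^\circ_G(x)\le C\}$. This set is invariant under
conjugation by $N$. It is definable, as the condition on $x$ says that
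$\rk C_G(x)=\rk C_C(x)$. We claim that
\begin{equation}\tag{$\star$}
 \text{if $x\in X$, $g\in G$ and $x^g\in C$, then $g\in N$.}
\end{equation}
Indeed, $x$ centralizes the 2-torus $R=T^{g^{-1}}$, so
$R\le C^\circ_G(x)\le C$. Thus $RT$ is a 2-torus. Both $R$ and $T$ are
maximal 2-tori by Lemma~\ref{maximal}, so $R=T$, as claimed.

Suppose that $C\ne C^\circ$. By Lemma~\ref{generic}, the $N$-invariant sets
\[ X_1=X\cap C^\circ\qquad\text{and}\qquad X_2=X\setminus C^\circ \]
both have rank $\rk C$. Write $X_i^G$ for the image of the map
$X_i\times G\to G$ given by $(x,g)\mapsto x^g$. By $(\star)$, the fiber
through $(x,g)$ is $\{(x^h,h^{-1}g):h\in N\}$, which has rank $\rk N$.
Therefore
\[ \rk X_i^G=\rk C+\rk G-\rk N=\rk G\qquad(i=1,2). \]
As $G$ is connected, $X_1^G$ meets $X_2^G$. So $x^g\in X_2$ for some
$x\in X_1$ and $g\in G$. By $(\star)$, $g$ lies in $N$ and hence normalizes
$C^\circ$. This gives $x^g\in C^\circ$, a contradiction.
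\end{proof}

\begin{proof}[Proof of the Theorem]
Put $D=d(T)$, so that $T\le D\le Z(C)$. A Sylow 2-subgroup of $C$ contains
the central subgroup $T$, with finite index by Lemma~\ref{maximal}. So $C/D$
has finite Sylow 2-subgroups by Fact~\ref{image}. It is a connected $K$-group
by Lemma~\ref{connected}, and has no involutions by Lemma~\ref{Kgroup}.
Thus every 2-element of $C$ lies in $D$.

The squares in the abelian group $D$ form a definable subgroup containing
$T$, so every element of $D$ is a square in $D$. The 2-elements of $D$
therefore form a 2-torus, which equals $T$ by Lemma~\ref{maximal}. Hence
every 2-element of $C$ lies in $T$.

Now let $E$ be an elementary abelian normal subgroup of $S$. It is finite,
since $E\cap T$ and $S/T$ are finite. So $T$ centralizes $E$, and $E\le T$ by
what we have just proved. Thus $\{t\in T:t^2=1\}$ is the largest elementary
abelian normal subgroup of $S$, and $n(G)=\pr(G)$.
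\end{proof}

\subsection{Reduction to high Pr\"ufer rank}

It remains to apply the theorem of Burdges.

\begin{generic}[\cite{Bu09}]
If $G$ is a simple $K^*$-group of finite Morley rank and odd type with
$\pr(G)\ge3$, then $\Gamma_{S,2}(G)<G$, or $G$ is algebraic over an
algebraically closed field of characteristic other than two.
\end{generic}

The core in \cite{Bu09} is formed from the normalizers of all noncyclic
elementary abelian subgroups of $S$. It contains the core defined above, so
the result proved there implies the one stated here.

\begin{proof}[Proof of the Trichotomy Theorem]
If $n(G)\ge3$, then $\pr(G)\ge3$ by the Theorem. If an eight-group
centralizes $S^\circ$, then it lies in $S^\circ$ by the Theorem, and again
$\pr(G)\ge3$. In both cases the Generic Trichotomy Theorem gives the
conclusion.
\end{proof}

\end{document}
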